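\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\begin{document}

\title{Galois groups of Gaudin models\\ with three generic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
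\maketitle

\begin{abstract}
The joint eigenlines of the Gaudin Hamiltonians form a branched covering of the space of marked points. We study its Galois group for an arbitrary complex simple Lie algebra. Consider a tensor product of simple highest weight modules in which three highest weights are generic and the others, if any, are arbitrary dominant integral weights. We prove that the Galois group on the singular vectors of weight $\sum\lambda_i-\beta$ is the full symmetric group if and only if $\beta$ has connected support in the Dynkin diagram. The generic weights may be taken dominant integral. For the model with a generic twist, two generic weights suffice.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Program}

Let $\g$ be a complex simple Lie algebra with Casimir tensor $\Omega$, and let $L(\lambda)$ be the simple module of highest weight $\lambda$. For distinct $z_0,\dots,z_m\in\C$, the Gaudin Hamiltonians
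\begin{equation}\label{eq:gaudin}
H_i=\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j}
\end{equation}
commute. They act on the space $\Sing_\beta$ of singular vectors of weight $\sum\lambda_i-\beta$ in $L(\lambda_0)\otimes\cdots\otimes L(\lambda_m)$. Their eigenvalues, which the Bethe ansatz is designed to compute, are algebraic functions of $z$. Two basic questions about these functions are the following.
\begin{description}
\item[Problem A.] Is every eigenvalue an analytic continuation of every other?
\item[Problem B.] When is the Galois group the full symmetric group?
\end{description}
With two tensor factors the $H_i$ are scalars, so we assume $m\ge2$. Two obstructions then remain visible.

\begin{observation}\label{ob:product}
Suppose $\beta=\beta'+\beta''$ with disjoint, non-adjacent supports. Then $\Sing_\beta\simeq\Sing_{\beta'}\otimes\Sing_{\beta''}$, and up to a scalar $H_i$ is the sum of the Hamiltonians of the two factors. The Galois group respects this product structure.
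\end{observation}

\begin{observation}\label{ob:dual}
Suppose $\g=\mathfrak{sl}_3$, $\beta=\alpha_1+\alpha_2$, and all $\lambda_i$ are large multiples of $\rho$. The diagram automorphism gives a non-scalar involution of $\Sing_\beta$ commuting with every $H_i$, so the characteristic polynomials are reducible. Thus it is not enough to take the weights large.
\end{observation}

Our main result, Theorem \ref{thm:main}, answers Problem B for every $\g$, every $m\ge2$ and every $\beta$, as soon as three of the weights are generic: \emph{the Galois group is the full symmetric group exactly when the support of $\beta$ is connected}. In that case Problem A has a positive answer as well. The remaining weights are arbitrary dominant integral weights. Here `generic' means outside a proper Zariski closed set, so the theorem covers a density one set of dominant integral triples. The exceptional set depends on $\beta$ and on the remaining weights, and we do not determine it. Theorem \ref{thm:twist} is the analogue for the twisted model.

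The closest earlier results concern tensor powers of the vector representation of $\mathfrak{gl}_N$. In that case Mukhin, Tarasov and Varchenko proved transitivity \cite[Proposition 6.7]{MTV}. Liao and Rybnikov \cite[Theorem C]{LR} proved that the Galois group contains the alternating group when the Young diagram is neither a hook nor self-conjugate. They use the theorem of Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}, which identifies the monodromy over the real locus, for any $\g$, with the action of the cactus group on crystals. For the related Galois groups of Schubert problems, see \cite{BMS,SW} and Remark \ref{rem:schubert}.

We work with complex loops. From \cite{HKRW} we take two degenerations: moving the marked points apart, and moving the twist to a root hyperplane, where the modules break into strings for a root $\mathfrak{sl}_2$. The use of a simple branch point to obtain a transposition follows Harris \cite{Ha}. The difficulty is that many strings have the same branch point in the limit. We separate them by the next term of the expansion. That term satisfies a recursion along the Dynkin diagram (Proposition \ref{prop:sep}), and this is where connectedness is used.

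\medskip
\noindent\textbf{Notation:} $\N=\{0,1,2,\dots\}$, and $\Sym_d$ is the symmetric group on $d$ letters.

\section{Spectral coverings of Gaudin models}

This section sets up the coverings and states the main theorems.

\subsection{Gaudin algebras}

Fix a triangular decomposition $\g=\mathfrak n_-+\h+\mathfrak n_+$, with positive roots $\Phi^+$, simple roots $\alpha_a$ and half sum $\rho$. We identify $\g$ and $\h$ with their duals by an invariant form. Choose root vectors with $(e_\alpha,f_\alpha)=1$, so that $[e_\alpha,f_\alpha]=\alpha$, and put $\kappa_\alpha=f_\alpha e_\alpha$. The hyperplanes $\alpha^\perp\subset\h$ are called \emph{walls}.

Let $Q_+=\sum\N\alpha_a$ with its usual order. We fix $\beta=\sum\beta_a\alpha_a\in Q_+\setminus\{0\}$, with support $\supp\beta=\{a:\beta_a>0\}$. If $V$ is a tensor product of modules with highest weights $\lambda_i$, then $V[\gamma]$ denotes the subspace of weight $\sum\lambda_i-\gamma$, and we call $\gamma$ its \emph{depth}. The Verma module $M(\lambda)$ is identified with $U(\mathfrak n_-)$. For generic $\lambda$ it agrees with $L(\lambda)$ in all depths $\gamma\le\beta$. We write $y^{(i)}$ for the action of $y$ on the $i$th factor, or \emph{site}, and $\Delta y$ for the diagonal action.

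Let $P$ run over a set of homogeneous generators of $S(\g)^\g$, and write $y[-k]=y\otimes t^{-k}$.

\begin{fact}[\cite{FF,FFRe,Ry,FFT}]\label{fact:FF}
There are $\g$-invariant elements $S_P\in U(t^{-1}\g[t^{-1}])$, each equal to $P(y[-1])$ plus monomials containing some $y[-k]$ with $k\ge2$, with the following property. For $\chi\in\h$ and distinct $z_1,\dots,z_m$, let $S_P(u)\in U(\g)^{\otimes m}$ be the image of $S_P$ under
\[
y[-k]\longmapsto\sum_{i}\frac{y^{(i)}}{(u-z_i)^k}+\delta_{k1}(\chi,y).
\]
Then the elements $S_P(u)$ commute for all $P$ and $u$.
\end{fact}

They generate the \emph{Gaudin algebra} $\A_\chi(z)$ with \emph{twist} $\chi$. It commutes with the diagonal action of the centralizer of $\chi$. The residues of the quadratic generator are
\[
H_i^\chi=\chi^{(i)}+\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j}.
\]
For $m=1$ we take $z_1=0$ and write $\A_\chi$.

For $\gamma\in\Phi^+$, the quotient $\psi_\gamma^P(\xi)=\partial_\gamma P(\xi)/(\gamma,\xi)$ is a polynomial on $\h$. By invariance of $P$,
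\begin{equation}\label{eq:taylor}
P(\xi+ae_\gamma+bf_\gamma)=P(\xi)+ab\,\psi^P_\gamma(\xi)+O\big((ab)^2\big).
\end{equation}
The next lemma is well known. The operators $D(h)$ are those of \cite{FMTV}.

\begin{lemma}\label{lem:quad}
{\rm 1)} If $\chi$ is regular, $\A_\chi(z)$ contains $\Delta\h$ and
\[
D(h)=\sum_iz_ih^{(i)}+\Delta C(h),\qquad
C(h)=\sum_{\gamma\in\Phi^+}\frac{(\gamma,h)}{(\gamma,\chi)}\kappa_\gamma\qquad(h\in\h).
\]
{\rm 2)} If $\chi$ lies on $\alpha^\perp$ and on no other wall, then $\alpha^\perp\subset\A_\chi$ and $\kappa_\alpha\in\A_\chi+U(\h)$.
\end{lemma}

\begin{proof}
Put $h=\operatorname{grad}P(\chi)$ and expand $S_P(u)$ at infinity. The coefficient of $u^{-1}$ is $\Delta h$. By \eqref{eq:taylor}, that of $u^{-2}$ is $\sum z_ih^{(i)}+\sum\psi_\gamma^P(\chi)\Delta\kappa_\gamma$ modulo $\Delta U(\h)$. The Jacobian of the $P$ on $\h$ is a non-zero multiple of $\prod_{\gamma\in\Phi^+}(\gamma,\chi)$, which gives 1).

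In case 2), the Jacobian matrix becomes invertible when the row $(\partial_\alpha P)_P$ is replaced by $(\psi^P_\alpha)_P$. Hence the gradients span $\alpha^\perp$, and some linear combination of the $P$ has gradient zero at $\chi$ and $\psi_\alpha(\chi)\neq0$.
\end{proof}

\subsection{Framework of monodromy}\label{sub:frame}

A commuting family of operators has \emph{simple spectrum} if the space is a direct sum of lines on which the family acts by distinct characters. In an algebraic family this is a Zariski open condition, and over this open set the eigenlines form a finite covering. All paths below lie in this set. The monodromy along a path is unchanged by a small perturbation of the path or of the family.

Suppose the sites are divided into clusters whose mutual distances tend to infinity. Then $S_P(z_i+u)$ tends to the corresponding operator for the cluster containing $i$. Assume that $\chi$ is regular and that each cluster algebra has simple spectrum in every depth $\le\beta$. Each cluster algebra also detects the depth, by Lemma \ref{lem:quad}. So $\A_\chi(z)$ eventually has simple spectrum in depth $\beta$, and its eigenlines tend to tensor products of eigenlines of the clusters, uniformly on compact sets of parameters. In this way a path for one cluster gives a path for the whole system, \emph{the other sites being far away}.

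\begin{lemma}\label{lem:relative}
Let $T,Z$ be affine spaces, and consider a covering with monodromy group $\Sym_d$ of a Zariski open set $U\subset T\times Z$. Suppose that some loop in a fibre of $U\to T$ acts as a transposition. Then the monodromy group over the fibre $U_t$ is $\Sym_d$ for generic $t$.
\end{lemma}

\begin{proof}
Over a dense Zariski open subset of $T$, the projection is a topological fibre bundle with connected fibres. The monodromy group of such a fibre is therefore normal in $\Sym_d$. It contains a transposition, since the given loop can be moved to all nearby fibres.
\end{proof}

\subsection{Main theorems}

Let $m\ge2$ and fix dominant integral weights $\lambda_3,\dots,\lambda_m$. Put
\[
W=\big(M(\lambda_1)\otimes M(\lambda_2)\otimes L(\lambda_3)\otimes\cdots\otimes L(\lambda_m)\big)[\beta],\qquad d=\dim W\ge2.
\]

\begin{theorem}[twisted model]\label{thm:twist}
Suppose $\supp\beta$ is connected and $(\lambda_1,\lambda_2,\chi)$ is generic. Then $\A_\chi(z)$ has simple spectrum on $W$ for generic $z$, and the monodromy group of its eigenlines with respect to $z$ is $\Sym_d$.
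\end{theorem}

\begin{theorem}\label{thm:main}
For generic $(\lambda_0,\lambda_1,\lambda_2)\in\h^3$, the space $\Sing_\beta$ has dimension $d$, and the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\supp\beta$ is connected.
\item[\rm(ii)] The characteristic polynomial of $H_1$ on $\Sing_\beta$ is irreducible over $\C(z_0,\dots,z_m)$, with Galois group $\Sym_d$.
\end{enumerate}
\end{theorem}

Under (ii), the eigenlines of $H_1$ are the joint eigenlines of the whole Gaudin algebra.

\medskip
\noindent\textbf{Strategy of proof.} In Section \ref{sec:one} we label the eigenlines in a Verma module by partitions into positive roots. Section \ref{sec:sl2} treats $\mathfrak{sl}_2$. In Section \ref{sec:two} we combine three kinds of monodromy for two Verma modules: moving a root between the factors, splitting a non-simple root, and a single transposition. Section \ref{sec:final} adds the finite dimensional factors and removes the twist.

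\section{Eigenlines in a single module}\label{sec:one}

Here $m=1$. We describe the eigenlines of $\A_\chi$ and their behaviour on the walls.

\subsection{Labels}

A \emph{partition} is a family $\pi=(\pi_\alpha)\in\N^{\Phi^+}$. It has $\#\pi=\sum\pi_\alpha$ parts and weight $|\pi|=\sum\pi_\alpha\alpha$. We only label partitions with $|\pi|\le\beta$. Write $[\alpha]$ for the partition with the single part $\alpha$, and $\pi^0(\gamma)$ for the partition of $\gamma$ into simple roots.

\begin{proposition}\label{prop:label}
There are non-empty connected open sets $\Lambda,O\subset\h$ and lines $\ell_\pi\subset M(\lambda)[|\pi|]$, holomorphic in $(\lambda,\chi)\in\Lambda\times O$, with the following properties. We have $R\Lambda\subset\Lambda$ for $R\ge1$, the set $O$ meets every wall but no intersection of two walls, and:
\begin{enumerate}
\item[\rm 1)] $\A_\chi$ has simple spectrum in each depth $\le\beta$, with eigenlines $\ell_\pi$.
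\item[\rm 2)] For regular $\chi$, the eigenvalue $E_\pi(h)$ of $C(h)$ on $\ell_\pi$ satisfies
\[
\lim_{R\to\infty}R^{-1}E_\pi(h;R\lambda,\chi)=\sum_\gamma\pi_\gamma\frac{(\gamma,h)(\gamma,\lambda)}{(\gamma,\chi)}.
\]
\item[\rm 3)] If $(\alpha,\chi)=0$ and $\sigma_\alpha=0$, then $e_\alpha\ell_\sigma=0$ and $\ell_{\sigma+j[\alpha]}=f_\alpha^j\ell_\sigma$. Distinct such $\sigma$ give distinct characters of $\A_\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use an oscillator limit of Holstein--Primakoff type \cite{HP}. Let $\lambda=R\bar\lambda$ with $\bar\lambda$ regular. Rescale a PBW basis by $v_\pi=R^{-\#\pi/2}f^\pi v_\lambda$. Then
\[
f_\gamma v_\pi=R^{1/2}v_{\pi+[\gamma]}+O(1),\qquad
e_\gamma v_\pi=R^{1/2}\pi_\gamma(\gamma,\bar\lambda)v_{\pi-[\gamma]}+O(1).
\]
Indeed, before rescaling, every omitted term either is independent of $\lambda$ and has PBW degree at most $\#\pi$, or is linear in $\lambda$ and has degree at most $\#\pi-2$.

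Take $u=R/t$ and $\xi=\chi+t\bar\lambda$. Each $y/u$ with $y\in\g$ acts as a scalar plus $O(R^{-1/2})$. So the monomials of $S_P$ containing some $y[-k]$, $k\ge2$, contribute a scalar plus $O(R^{-3/2})$. In the remaining part, order the factors as $f,h,e$. This part has weight zero, and its monomials with at least three root vectors are $O(R^{-3/2})$. The Cartan part gives $P(\xi-t|\pi|/R)$. By \eqref{eq:taylor}, the terms with two root vectors give $R^{-1}t^2\sum\pi_\gamma(\gamma,\bar\lambda)\psi^P_\gamma(\xi)+O(R^{-3/2})$. Hence, for a scalar $c$ independent of $\pi$,
\begin{equation}\label{eq:osc}
R\big(S_P(R/t)-c\big)v_\pi=-t\sum_\gamma\pi_\gamma(\gamma,\chi)\psi^P_\gamma(\xi)\,v_\pi+O(R^{-1/2}).
\end{equation}

The gradients of the $P$ span $\h$ at regular $\xi$. The limiting eigenvalues in \eqref{eq:osc} therefore determine the rational function
\[
t\longmapsto\sum_\gamma\frac{\pi_\gamma(\gamma,\chi)}{(\gamma,\chi+t\bar\lambda)}\,\gamma.
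\]
If the ratios $(\gamma,\chi)/(\gamma,\bar\lambda)$ are pairwise distinct, this function determines $\pi_\gamma$ whenever $(\gamma,\chi)\ne0$. At most one root then vanishes on $\chi$, and its multiplicity in $\pi$ is determined by the depth.

The condition on the ratios removes finitely many hyperplanes. They all contain $\bar\lambda$, so none is a wall. Let $O$ be a relatively compact connected open subset of their complement which meets every wall. By compactness, finitely many pairs $(P,t)$ suffice for the separation, and \eqref{eq:osc} is uniform for $\chi\in\overline O$ and $\bar\lambda$ in a small ball. Let $\Lambda$ consist of the $R\bar\lambda$ with $R$ sufficiently large, and let $\ell_\pi$ be the eigenline close to $\C v_\pi$. This gives 1), 2) and the last assertion of 3).

On $\alpha^\perp$ the algebra $\A_\chi$ commutes with $e_\alpha$ and $f_\alpha$. So $f_\alpha^j\ell_\sigma$ is an eigenline with the same character as $\ell_\sigma$. Its label agrees with $\sigma$ away from $\alpha$, and is thus $\sigma+j[\alpha]$. No such label has weight $|\sigma|-\alpha$, so $e_\alpha\ell_\sigma=0$.
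\end{proof}

\subsection{Restriction to a wall}

\begin{definition}
Let $\chi_0\in\alpha^\perp$. A highest weight module is \emph{split at $\chi_0$} if, in depths $\le\beta$, it is a direct sum of strings $\sum_j\C f_\alpha^ju$ on which $\A_{\chi_0}$ acts by distinct characters. Here each $u$ is a weight vector with $e_\alpha u=0$.
\end{definition}

By Proposition \ref{prop:label}, $M(\lambda)$ is split for $\lambda\in\Lambda$ and $\chi_0\in O\cap\alpha^\perp$. Its strings realize the branching law for the subalgebra $\h+\C e_\alpha+\C f_\alpha$, which is a case of \cite[Theorem 3.10]{Ko}. For finite dimensional modules we use the following results.

\begin{fact}[{\cite{FFRy}, \cite[Sections 10--11]{HKRW}}]\label{fact:simple}
Let $L$ be a finite dimensional simple module, and let $\chi$ lie in the real span of the roots. If $\chi$ is regular, $\A_\chi$ has simple spectrum on $L$. If $\chi$ lies on exactly one wall $\alpha^\perp$, the algebra generated by $\A_\chi$, $\h$ and $\kappa_\alpha$ has simple spectrum on $L$.
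\end{fact}

It follows that $L$ is split at a generic point $\chi_0$ of each wall. Indeed, by Lemma \ref{lem:quad} 2), $\A_{\chi_0}$ has simple spectrum on each weight space. Each of its eigenspaces in $L$ is thus a module for the root $\mathfrak{sl}_2$ whose weights have multiplicity one and are congruent modulo $\Z\alpha$. Such a module is simple.

\subsection{A residue identity}

Let $V$ be either $M(\lambda)$ with $\lambda\in\Lambda$, or a finite dimensional $L(\lambda)$. On each wall choose a point $\chi_\alpha\in O\cap\alpha^\perp$ at which $V$ is split.

\begin{lemma}\label{lem:residue}
Let $Y$ be a set of branches of eigenlines in $V[\gamma]$, $\gamma\le\beta$. Assume that the sum $E_Y(h)$ of their $C(h)$-eigenvalues is a rational function of $\chi$. Continue $Y$ to $\chi_\alpha$, and let $r_\alpha$ be the sum of its $\kappa_\alpha$-eigenvalues there. Then
\[
\sum_{\alpha\in\Phi^+}r_\alpha=\#Y\cdot\Big((\lambda+\rho,\gamma)-\tfrac12(\gamma,\gamma)\Big).
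\]
\end{lemma}

\begin{proof}
Eigenvalues are bounded by the norm of $C(h)$. So $E_Y(h)$ has at most simple poles, all on walls, and it is homogeneous of degree $-1$ in $\chi$. The function $(\alpha,\chi)E_Y(h)$ equals $(\alpha,h)r_\alpha$ on $\alpha^\perp$ near $\chi_\alpha$, hence on the whole wall. Thus $E_Y(h)-\sum r_\alpha(\alpha,h)/(\alpha,\chi)$ has no poles and has degree $-1$, so it vanishes. Now put $h=\chi$. By the formula for the Casimir element, $C(\chi)=\sum\kappa_\alpha$ acts on $V[\gamma]$ by $(\lambda+\rho,\gamma)-\frac12(\gamma,\gamma)$.
\end{proof}

\begin{proposition}\label{prop:decay}
{\rm 1)} Let $V$ be finite dimensional and $0\ne\gamma\le\beta$. Every eigenline in $V[\gamma]$ can be continued in $\chi$ to some $\chi_\alpha$ at which $e_\alpha$ does not annihilate it.

\noindent{\rm 2)} Let $\alpha\le\beta$ be a non-simple positive root. For some regular $\chi\in O$, there is a loop in $\lambda$, based in $\Lambda$, whose monodromy moves $\ell_{[\alpha]}$.
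\end{proposition}

\begin{proof}
1) Apply Lemma \ref{lem:residue} to the monodromy orbit $Y$ of the line. The right-hand side is non-zero because $|\lambda-\gamma+\rho|<|\lambda+\rho|$. So some $r_\alpha$ is non-zero.

2) Suppose not. Then for each $\chi$ the function $E_{[\alpha]}(h)$ is single-valued in $\lambda$. It is $O(1+|\lambda|)$, hence affine in $\lambda$. Write $C(h)=C^0+C^1(\lambda)$ on $M(\lambda)[\alpha]$, with $C^0$ constant and $C^1$ linear in $\lambda$. The eigenvalues of $C^1$ are the limits in Proposition \ref{prop:label} 2), and they are generically distinct. First order perturbation theory gives
\[
E_{[\alpha]}(h)=\frac{(\alpha,h)(\alpha,\lambda)}{(\alpha,\chi)}+\operatorname{tr}(QC^0),
\]
where $Q$ is the corresponding spectral projector of $C^1$. This is rational in $\chi$, so Lemma \ref{lem:residue} applies to $Y=\{\ell_{[\alpha]}\}$. By Proposition \ref{prop:label} 3), $r_\alpha=(\lambda,\alpha)$ and the other $r_\gamma$ vanish. We obtain $2(\rho,\alpha)=(\alpha,\alpha)$, which holds only for simple roots.
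\end{proof}

\subsection{Separation of eigenvalues}

Let $\alpha=\alpha_c$ be simple and $\chi_0\in O\cap\alpha^\perp$. For $y\in\mathfrak l=\h+\C e_\alpha+\C f_\alpha$ put
\[
T(y)=\sum_{\gamma\in\Phi^+\setminus\{\alpha\}}\frac{f_\gamma\,[y,e_\gamma]}{(\gamma,\chi_0)}.
\]
As $\chi\to\chi_0$ along a line, with $s=(\alpha,\chi)$, we have
\begin{equation}\label{eq:pole}
C(h)=s^{-1}(\alpha,h)\kappa_\alpha+T(h)+O(s).
\end{equation}
If $c\notin\supp|\sigma|$, then $C(h)$ in depth $|\sigma|$ does not involve the coordinate $(\alpha_c,\chi)$. So $E_\sigma(h)$ extends across the wall and is locally independent of that coordinate. In particular, an identity between such functions on an open part of the wall holds everywhere.

\begin{lemma}\label{lem:compress}
Suppose $c\notin\supp|\sigma|$, $|\sigma|+j\alpha\le\beta$, and $\mu=\lambda-|\sigma|$ satisfies $(\mu,\alpha)\ne0$. With respect to the lines $\ell_\pi$ at $\chi_0$, the diagonal entry of $T(h)$ on $f_\alpha^j\ell_\sigma$ is
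\[
E_\sigma\Big(h-\frac{j(\alpha,h)}{(\mu,\alpha)}\,\alpha\Big).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is clear, so let $j\ge1$. Write $e=e_\alpha$ and $f=f_\alpha$, and take $u\in\ell_\sigma$. The tensor $\sum_{\gamma\ne\alpha}(\gamma,\chi_0)^{-1}f_\gamma\otimes e_\gamma$ is $\mathfrak l$-invariant, so $[y',T(y)]=T([y',y])$ for $y,y'\in\mathfrak l$. Hence
\[
T(h)f^ju=f^jT(h)u-j(\alpha,h)f^{j-1}T(f)u.
\]
Write $T(f)u=fu'+u''$, where $u'$ has depth $|\sigma|$ and $u''$ is a sum of top vectors of strings. The operator $e$ kills $u$, $u'$ and $u''$. Applying it gives $T(\alpha)u=(\mu,\alpha)u'$. Finally $T(h)u=E_\sigma(h)u$ for all $h$, and $f^{j-1}u''$ lies in other strings.
\end{proof}

We extend $E_\pi(h)$ linearly to vectors $h$ whose coefficients are rational functions of $\lambda$.

\begin{proposition}\label{prop:sep}
Let $\gamma\le\beta$, and let $h$ be a rational $\h$-valued function of the coordinates $(\lambda,\alpha_a)$ with $a\notin\supp\gamma$. Assume that every connected component of $\supp\gamma$ contains a vertex $c$ with $(\alpha_c,h)\not\equiv0$. If $|\pi|\le\gamma$ and $E_\pi(h)=E_{\pi^0(\gamma)}(h)$ identically in $(\lambda,\chi)$, then $\pi=\pi^0(\gamma)$.
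\end{proposition}

\begin{proof}
We use induction on the size of $\supp\gamma$, the case $\gamma=0$ being trivial. Choose $c$ as in the statement and put $\alpha=\alpha_c$. Write $\pi=\sigma+j[\alpha]$ with $\sigma_\alpha=0$, and put $\gamma'=\gamma-\gamma_c\alpha$.

By \eqref{eq:pole} and Proposition \ref{prop:label} 3), the coefficient of $s^{-1}$ in $E_\pi(h)$ is
\[
j(\alpha,h)\Big((\lambda-|\sigma|,\alpha)-\tfrac12(j-1)(\alpha,\alpha)\Big).
\]
Compare this, as a function of $\lambda$, with the coefficient for $\pi^0(\gamma)$. We get $j=\gamma_c$ and then $(|\sigma|,\alpha)=(\gamma',\alpha)$. Hence $|\sigma|\le\gamma'$, and in particular $c\notin\supp|\sigma|$.

The operator $\kappa_\alpha$ is diagonal on the lines $\ell_\pi$ at $\chi_0$. So the constant term of $E_\pi(h)$ in $s$ is the diagonal entry of $T(h)$. Lemma \ref{lem:compress} now gives
\[
E_\sigma(h')=E_{\pi^0(\gamma')}(h'),\qquad h'=h-\frac{\gamma_c(\alpha,h)}{(\lambda-\gamma',\alpha)}\,\alpha,
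\]
first on the wall and hence identically.

If $a$ is adjacent to $c$, then $(\alpha_a,h')\not\equiv0$, because its second term depends on $(\lambda,\alpha)$ and its first term does not. A component of $\supp\gamma'$ with no vertex adjacent to $c$ is a component of $\supp\gamma$, and on it $(\alpha_a,h')=(\alpha_a,h)$. The induction hypothesis applies to $(\gamma',h')$ and yields $\sigma=\pi^0(\gamma')$.
\end{proof}

\section{The case of rank one}\label{sec:sl2}

Let $E,F$ be the standard generators of $\mathfrak{sl}_2$, acting diagonally on a tensor product of Verma modules with highest weights $\mu_1,\mu_2\in\C$. Identify the subspace of depth $k$ with the forms of degree $k$ in $F_1,F_2$, so that $F=F_1+F_2$. On it consider the pencil
\[
\mathcal L(x)=FE+xJ,\qquad J=F_1\frac{\partial}{\partial F_1}.
\]
Let $\delta_k(x;\mu_1,\mu_2)$ be the discriminant of its characteristic polynomial.

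\begin{proposition}\label{prop:sl2}
{\rm 1)} For generic $(\mu_1,\mu_2)$, the monodromy in $x$ of the eigenlines of $\mathcal L(x)$ is the full symmetric group. The same holds for generic $\mu_2$ if the first factor is replaced by a finite dimensional simple module.

\noindent{\rm 2)} Let $k\ge1$. Fix finitely many triples $(k',n_1,n_2)\in\N\times\Z^2$, different from $(k,0,0)$, each satisfying either $k'<k$, or $k'=k$ and $n_1+n_2\le0$. For generic $(\mu_1,\mu_2)$, the polynomial $\delta_k(x;\mu_1,\mu_2)$ has a simple root $x^*\ne0$ at which none of the $\delta_{k'}(x;\mu_1+n_1,\mu_2+n_2)$ vanishes.
\end{proposition}

\begin{proof}
Put $\nu=\mu_1+\mu_2-2k$ and $w_q=F^qF_1^{k-q}$ for $0\le q\le k$. In the finite dimensional case keep only $q\ge k-\mu_1$. These vectors form a basis, and
\begin{align*}
FE\,w_q&=q(\nu+q+1)w_q+(k-q)(\mu_1-k+q+1)w_{q+1},\\
Jw_q&=(k-q)w_q+qw_{q-1}.
\end{align*}
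Thus $\mathcal L(x)$ is tridiagonal. The product of the two entries joining $q$ and $q+1$ is $xb_q$, where
\[
b_q=(q+1)(k-q)(\mu_1-k+q+1).
\]
All $b_q$ that occur are non-zero, both for generic $\mu_1$ and in the finite dimensional case.

Fix $\mu_1$, and put $\nu=\nu_0+\varepsilon$ and $x=\varepsilon^2y$ with $\nu_0\in\Z$. Without changing the characteristic polynomial, we may take the two entries above to be $\varepsilon y$ and $\varepsilon b_q$. The diagonal entries are $q(\nu_0+q+1)+\varepsilon q+O(\varepsilon^2)$. At $\varepsilon=0$ they coincide exactly for the pairs $q<q'$ with $q+q'+1=-\nu_0$.

To first order in $\varepsilon$, such a pair is split by $\operatorname{diag}(q,q')$ if $q'>q+1$, and by
$\left(\begin{smallmatrix}q&y\\ b_q&q+1\end{smallmatrix}\right)$ if $q'=q+1$. The second case occurs for at most one pair, the one with $\nu_0=-2q-2$. Hence, locally uniformly in $y$,
\begin{equation}\label{eq:disc}
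\varepsilon^{-2r}\delta_k\longrightarrow c\,(1+4b_qy)\qquad(\varepsilon\to0),
\end{equation}
where $r$ is the number of pairs and $c\ne0$. The linear factor is omitted if there is no adjacent pair.

1) On the connected set $\{x=0,\ \nu\notin\Z\}$ the eigenlines are labelled by $q$. Take $\nu_0=-2q-2$ and $\varepsilon$ small. A loop from $y=0$ around $-1/(4b_q)$ exchanges $q$ and $q+1$ and fixes the other labels. These transpositions generate the symmetric group, and Lemma \ref{lem:relative} applies.

2) Take $p=\lfloor k/2\rfloor$ and $\nu_0=-2p-2$. The index $p$ is the largest one maximizing $(q+1)(k-q)$. The maximum $\lfloor(k+1)^2/4\rfloor$ is strictly increasing in $k$.

Suppose one of the other triples has an adjacent pair $q,q+1$, with coefficient $b'_q$. We claim that $b'_q\ne b_p$ as affine functions of $\mu_1$. If $k'<k$, their slopes differ. If $k'=k$, then $2(q-p)=-(n_1+n_2)\ge0$, so equal slopes force $q=p$ and $n_1+n_2=0$. Equal constant terms would then force $n_1=0$, which is excluded.

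By \eqref{eq:disc}, the assertion holds for generic $\mu_1$ and small $\varepsilon\neq0$, with $x^*\sim-\varepsilon^2/(4b_p)$. It is a constructible condition on $(\mu_1,\mu_2)$ which holds on a non-empty Euclidean open set. Hence it holds generically.
\end{proof}

\section{Tensor products of two modules}\label{sec:two}

In this section $m=2$, $z_1=z$ and $z_2=0$. We follow the eigenlines in all depths $\le\beta$ simultaneously. By Subsection \ref{sub:frame}, the covering extends to $z=\infty$, where its lines are tensor products of eigenlines of $\A_\chi$.

\subsection{Moving a root between the factors}

Let $\alpha\in\Phi^+$ and $\chi_0\in O\cap\alpha^\perp$. Let $V_2$ be a Verma module, and let $V_1$ be a Verma module or a finite dimensional simple module. Assume that both are split at $\chi_0$, and that the highest weights of the Verma modules are generic in $\Lambda$. In each depth $\le\beta$, the joint eigenspaces of $\A_{\chi_0}\otimes\A_{\chi_0}$ are the spaces
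\[
N=\sum_{j=0}^k\C f_\alpha^ju_1\otimes f_\alpha^{k-j}u_2,
\]
where $u_1,u_2$ are top vectors of strings. Put
\[
\chi=\chi_0+s\,\alpha/(\alpha,\alpha),\qquad z=x/s.
\]
As $s\to0$, the eigenlines at $z=\infty$ tend to the non-zero summands above. Those whose limits lie in the same $N$ form an \emph{$\alpha$-class}.

\begin{proposition}\label{prop:move}
For small $s\ne0$, there is a group of monodromies along loops in $z$, based at $\infty$, which preserves every $\alpha$-class and induces the full symmetric group on each of them.
\end{proposition}

\begin{proof}
Consider finitely many operators $S_P(z+u)$, $S_P(u)$ whose limits separate the spaces $N$, together with
\begin{equation}\label{eq:A}
A=sD(\alpha)=x\alpha^{(1)}+(\alpha,\alpha)\Delta\kappa_\alpha+s\sum_{\gamma\ne\alpha}\frac{(\gamma,\alpha)}{(\gamma,\chi)}\Delta\kappa_\gamma.
\end{equation}
After replacing $A$ by $A/x$, this commuting family is holomorphic near $s=0$ for every $x\ne0$, including $x=\infty$. At $s=0$, the restriction of $A$ to $N$ is, up to an additive scalar,
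\[
\tfrac12(\alpha,\alpha)^2\,\mathcal L\big(-2x/(\alpha,\alpha)\big),
\]
where $\mu_i$ is the $\mathfrak{sl}_2$-weight of $u_i$. By Proposition \ref{prop:sl2} 1), there are finitely many loops in $x$ that generate the symmetric group for each $N$. We choose them to avoid $0$ and the roots of all the discriminants. Their monodromy is unchanged for small $s$.
\end{proof}

\subsection{A single transposition}

Now let $V_i=M(\lambda_i)$ for $i=1,2$. At $z=\infty$ the eigenlines $\ell_\pi\otimes\ell_{\pi'}$ are labelled by pairs $(\pi,\pi')$. This labelling is valid on the connected set where $\lambda_1,\lambda_2\in\Lambda$ and $\chi\in O$ is regular. So loops based at different points of this set act on the same labels. The $\alpha$-classes are
\[
\{(\sigma+j[\alpha],\ \tau+(k-j)[\alpha]):0\le j\le k\},\qquad\sigma_\alpha=\tau_\alpha=0.
\]
Put $x_0=(0,\pi^0(\beta))$.

\begin{proposition}\label{prop:transp}
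Suppose $\supp\beta$ is connected and $b\in\supp\beta$. For suitable $(\lambda_1,\lambda_2,\chi)$, some loop in $z$ exchanges two members of the $\alpha_b$-class of $x_0$ and fixes every other eigenline of every depth $\le\beta$.
\end{proposition}

\begin{proof}
Put $\alpha=\alpha_b$, $k=\beta_b$ and $\gamma=\beta-k\alpha$. Let $N_0$ be the space belonging to the class of $x_0$. Its $\mathfrak{sl}_2$-weights are $\mu_1=(\lambda_1,\alpha^\vee)$ and $\mu_2=(\lambda_2-\gamma,\alpha^\vee)$.

\smallskip\noindent\emph{Step 1: the limit $s=0$.} Any other space $N$, with data $(\sigma,\tau,k')$, has $k'\le k$. Its $\mathfrak{sl}_2$-weights are $\mu_i+n_i$ with
\[
n_1=-(|\sigma|,\alpha^\vee),\qquad n_2=(\gamma-|\tau|,\alpha^\vee).
\]
If $k'=k$, then $|\sigma|+|\tau|\le\gamma$. Since $b\notin\supp\gamma$, this gives $n_1+n_2\le0$.

Call $N$ \emph{resonant} if $(k',n_1,n_2)=(k,0,0)$. By Proposition \ref{prop:sl2} 2), there is a point $x^*\ne0$ at which the discriminant of $A|_N$ at $s=0$ has a simple root if $N$ is resonant, and does not vanish otherwise.

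\smallskip\noindent\emph{Step 2: the term of order $s$.} The operators $S_P$ used above separate the spaces $N$. So the projector $Q_N$ onto $N$ extends to a spectral projector $Q_N(x,s)$, holomorphic near $(x^*,0)$ and commuting with $A$. Modulo $s^2$, the characteristic polynomial of $A$ on its image equals that of $Q_NAQ_N$ on $N$. This is because $Q_N(\partial_sQ_N)Q_N=0$ and $A$ commutes with $Q_N$ at $s=0$.

Let $N$ be resonant. The term of order $s$ in \eqref{eq:A} is $\Delta T(\alpha)$. Its mixed terms change the weight of the first factor by a root other than $\pm\alpha$, so they do not contribute to $Q_NAQ_N$.

Since $n_1=0$ and $b\notin\supp|\sigma|$, every root $\le|\sigma|$ is orthogonal to $\alpha$. Hence $E_\sigma(\alpha)=0$, and by Lemma \ref{lem:compress} the term $T(\alpha)^{(1)}$ does not contribute either. By the same lemma, $T(\alpha)^{(2)}$ contributes
\[
\theta_\tau\,\alpha^{(2)},\qquad\theta_\tau=\frac{E_\tau(\alpha;\lambda_2,\chi_0)}{(\lambda_2-\gamma,\alpha)}.
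\]
As $\alpha^{(1)}+\alpha^{(2)}$ is a scalar on $N$, this amounts to replacing $x$ by $x-s\theta_\tau$. The discriminant of $A$ on the image of $Q_N(x,s)$ thus has exactly one root near $x^*$. It is simple and equals
\[
x_N(s)=x^*+s\theta_\tau+O(s^2).
\]

\smallskip\noindent\emph{Step 3: separation.} As $\supp\beta$ is connected, every component of $\supp\gamma$ contains a neighbour of $b$. So Proposition \ref{prop:sep} applies with $h=\alpha$. If $N\ne N_0$ is resonant, then $\tau\ne\pi^0(\gamma)$, because $|\sigma|+|\tau|\le\gamma$. We may therefore choose $(\lambda_2,\chi_0)$ so that $\theta_\tau\ne\theta_{\pi^0(\gamma)}$ for all such $N$.

For small $s\ne0$, the point $x_{N_0}(s)$ is then different from every other $x_N(s)$. Join $\infty$ to a neighbourhood of $x^*$ by a fixed path, as in Proposition \ref{prop:move}, and encircle $x_{N_0}(s)$ alone. This loop has the required monodromy.
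\end{proof}

\subsection{The monodromy group for two Verma modules}

\begin{theorem}\label{thm:two}
Suppose $\supp\beta$ is connected. Let $G$ be the monodromy group of the eigenlines in $(M(\lambda_1)\otimes M(\lambda_2))[\beta]$ with respect to all the parameters $(\lambda_1,\lambda_2,\chi,z)$. Then $G$ is the full symmetric group.
\end{theorem}

\begin{proof}
The group $G$ acts on $X=\{(\pi,\pi'):|\pi|+|\pi'|=\beta\}$. Let $G_0\subset G$ be generated by:
\begin{enumerate}
\item[(a)] the groups of Proposition \ref{prop:move}, for all $\alpha\in\Phi^+$;
\item[(b)] the loops of Proposition \ref{prop:decay} 2), performed in $\lambda_1$ at $z=\infty$.
\end{enumerate}
In (b) we perturb the loops so that the spectrum is simple in all depths $\le\beta$. An element of type (b) preserves $\pi'$ and $|\pi|$.

We first show that $G_0$ is transitive. By (a), pairs with the same sum $\pi+\pi'$ lie in the same orbit. If this sum has a non-simple part $\alpha$, the orbit contains a pair $([\alpha],\pi'')$. By (b), we can replace $[\alpha]$ by another partition of $\alpha$, which has at least two parts. The total number of parts thus increases. After finitely many steps all parts are simple, so the orbit contains $x_0$.

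Write $x\sim y$ if $x=y$ or the transposition $(x\,y)$ belongs to $G$. This is a $G$-invariant equivalence relation. Let $B$ be the class of $x_0$. The $\alpha$-class of $x_0$ is $\{x_0\}$ unless $\alpha=\alpha_b$ with $b\in\supp\beta$. In that case Proposition \ref{prop:transp} gives one transposition inside it, and conjugation by (a) gives all the others. So every $\alpha$-class of $x_0$ lies in $B$.

Consequently the generators (a) map $x_0$ into $B$. The generators (b) fix $x_0$. Thus $G_0$ preserves $B$, and transitivity gives $B=X$.
\end{proof}

\section{Proof of the main theorems}\label{sec:final}

\subsection{Adding finite dimensional factors}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
When all sites are far apart, the spectrum is generically simple, by Proposition \ref{prop:label} and Fact \ref{fact:simple}. In this region each eigenline has depths $(\gamma_1,\dots,\gamma_m)$, those of its limit, and these are constant along paths in the region. Let $X^0$ be the set of lines with $\gamma_3=\dots=\gamma_m=0$. Define $\sim$ as above, using the monodromy in all of $(\lambda_1,\lambda_2,\chi,z)$. This relation is preserved by continuation along paths.

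Keep the sites $3,\dots,m$ far away and use the loop of Proposition \ref{prop:transp} for the sites $1,2$, with $\chi$ perturbed to be generic. On two sites this loop is trivial in depths smaller than $\beta$. So on $W$ it acts as a single transposition, inside $X^0$. The loops of Theorem \ref{thm:two}, also perturbed generically, preserve $X^0$ and induce its full symmetric group. Hence all members of $X^0$ are equivalent.

We show that every line $x$ is equivalent to them, by induction on the height of $\gamma_3+\dots+\gamma_m$. Suppose $\gamma_l\ne0$ for some $l\ge3$. Take $\lambda_1,\lambda_2\in\Lambda$ generic, and choose the points $\chi_\alpha$ so that all factors are split there. By Proposition \ref{prop:decay} 1), we can move $\chi$ close to some $\chi_\alpha$ in such a way that the $l$th factor of $x$ is not at the top of its string.

Apply Proposition \ref{prop:move} to $L(\lambda_l)\otimes M(\lambda_2)$, with the other sites far away. We obtain a monodromy $g$ for which the $l$th factor of $gx$ is at the top of that string. So $gx$ has smaller $\gamma_l$, and the same $\gamma_i$ for $i\ne2,l$. Moreover $g$ fixes any line $y$ with $\gamma_1=\beta$, since the two moving sites then have depth zero. Such a $y$ exists and lies in $X^0$. By induction $gx\sim y=gy$, whence $x\sim y$.

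The monodromy group in all parameters is therefore $\Sym_d$. A loop in $z$ alone gives a transposition, so Lemma \ref{lem:relative} completes the proof.
\end{proof}

\subsection{Removing the twist}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For generic weights we may replace $L(\lambda_i)$ by $M(\lambda_i)$ for $i=0,1,2$. In depths $\le\beta$, the module $M(\lambda_0)$ then agrees with its contragredient, which is coinduced as an $\mathfrak n_+$-module. So taking the coefficient of the highest weight vector of $M(\lambda_0)$ is an isomorphism $\Sing_\beta\simeq W$.

The implication (ii) $\Rightarrow$ (i) follows from Observation \ref{ob:product}, since both factors there have dimension at least two.

Assume (i). On singular vectors, $e_\alpha^{(0)}=-\sum_{j\ge1}e_\alpha^{(j)}$. Hence $H_1$ corresponds to the operator
\begin{equation}\label{eq:red}
\sum_{j=2}^m\frac{\Omega^{(1j)}}{z_1-z_j}
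+\frac1{z_1-z_0}\Big(\lambda_0^{(1)}-\sum_{\alpha\in\Phi^+}\sum_{j=1}^mf_\alpha^{(1)}e_\alpha^{(j)}\Big)
\end{equation}
on $W$, which is defined for all $\lambda_0,\lambda_1,\lambda_2$. With $\lambda_0=\chi/\varepsilon$ and $z_0=-1/\varepsilon$, it tends to $H_1^\chi$ as $\varepsilon\to0$.

Fix generic $(\lambda_1,\lambda_2,\chi)$. Then $H_1^\chi$ is not a scalar, because $\chi^{(1)}$ is not a scalar for generic $\chi$. Equality of its eigenvalues, as germs of functions of $z$, is a monodromy invariant equivalence relation on the eigenlines of $\A_\chi(z)$. By Theorem \ref{thm:twist} the monodromy group is $\Sym_d$, so these germs are pairwise distinct.

We can thus choose finitely many loops in $(z_1,\dots,z_m)$ along which $H_1^\chi$ has distinct eigenvalues, and whose monodromies generate $\Sym_d$. For small $\varepsilon$ the same loops give $\Sym_d$ for \eqref{eq:red}. By Lemma \ref{lem:relative}, the monodromy group of \eqref{eq:red} with respect to $z$ is $\Sym_d$ for generic $(\lambda_0,\lambda_1,\lambda_2)$. This group is the Galois group of the characteristic polynomial.
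\end{proof}

\begin{cor}\label{cor:all}
Suppose $m\ge2$ and $\supp\beta$ is connected. For generic $(\lambda_0,\dots,\lambda_m)\in\h^{m+1}$, the characteristic polynomial of every $H_i$ on $\Sing_\beta$ has full symmetric Galois group over $\C(z_0,\dots,z_m)$.
\end{cor}

\begin{proof}
Consider \eqref{eq:red} with Verma modules at all sites. Specialize $\lambda_3,\dots,\lambda_m$ to dominant integral weights so large that $L(\lambda_l)$ and $M(\lambda_l)$ agree in depths $\le\beta$. Theorem \ref{thm:main} and Lemma \ref{lem:relative} give the assertion for $H_1$. The other cases follow by symmetry.
\end{proof}

\begin{remark}\label{rem:schubert}
For $\g=\mathfrak{sl}_N$ and dominant integral weights, \cite{MTV} identifies the spectrum on $\Sing_\beta$ with an intersection of Schubert varieties in a Grassmannian. The flags are those osculating a rational normal curve at $z_0,\dots,z_m,\infty$. For the weights of Theorem \ref{thm:main} and connected $\supp\beta$, these Schubert problems therefore have full symmetric monodromy already over the family of osculating flags. The results of \cite{BMS,SW} concern the larger family of all flags.
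\end{remark}

\begin{thebibliography}{99}

\bibitem{BMS} C. Brooks, A. Mart\'{\i}n del Campo and F. Sottile, Galois groups of Schubert problems of lines are at least alternating, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{FF} B. Feigin and E. Frenkel, Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992).

\bibitem{FFRe} B. Feigin, E. Frenkel and N. Reshetikhin, Gaudin model, Bethe ansatz and critical level, Comm. Math. Phys. \textbf{166} (1994).

\bibitem{FFRy} B. Feigin, E. Frenkel and L. Rybnikov, Opers with irregular singularity and spectra of the shift of argument subalgebra, Duke Math. J. \textbf{155} (2010).

\bibitem{FFT} B. Feigin, E. Frenkel and V. Toledano Laredo, Gaudin models with irregular singularities, Adv. Math. \textbf{223} (2010).

\bibitem{FMTV} G. Felder, Y. Markov, V. Tarasov and A. Varchenko, Differential equations compatible with KZ equations, Math. Phys. Anal. Geom. \textbf{3} (2000).

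\bibitem{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov and A. Weekes, Crystals and monodromy of Bethe vectors, Duke Math. J. \textbf{169} (2020).

\bibitem{Ha} J. Harris, Galois groups of enumerative problems, Duke Math. J. \textbf{46} (1979).

\bibitem{HP} T. Holstein and H. Primakoff, Field dependence of the intrinsic domain magnetization of a ferromagnet, Phys. Rev. \textbf{58} (1940).

\bibitem{Ko} T. Kobayashi, Restrictions of generalized Verma modules to symmetric pairs, Transform. Groups \textbf{17} (2012).

\bibitem{LR} S. Liao and L. Rybnikov, Maximal transitivity of the cactus group on standard Young tableaux, arXiv:2506.16561.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, Schubert calculus and representations of the general linear group, J. Amer. Math. Soc. \textbf{22} (2009); arXiv:0711.4079.

\bibitem{Ry} L. Rybnikov, The argument shift method and the Gaudin model, Funct. Anal. Appl. \textbf{40} (2006).

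\bibitem{SW} F. Sottile and J. White, Double transitivity of Galois groups in Schubert calculus of Grassmannians, Algebr. Geom. \textbf{2} (2015).

\end{thebibliography}
\end{document}
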